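\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\g{\mathfrak g}
\renewcommand\t{\mathfrak t}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ca{\mathcal}
\newcommand\eps{\varepsilon}
\newcommand\inv{^{-1}}
\newcommand\RR{\operatorname{RR}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\ind{\operatorname{index}}
\newcommand\tr{\operatorname{tr}}
\newcommand\grad{\operatorname{grad}}
\renewcommand\div{\operatorname{div}}
\newcommand\dirac{/\kern-1.2ex\partial}

\title{Shifts, Blowups and Singular Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Hamiltonian $G$-orbifold.  A theorem of
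Meinrenken and Sjamaar identifies the $G$-invariant part of the
quantization of $M$ with the Riemann-Roch number of a partial
desingularization of the symplectic quotient, taken at level zero or
at any nearby level.  We give a short proof of this theorem in its
full generality.  We attach a local index to a level set of the moment
map and show, by integration by parts, that it does not vary with the
level.  Since a blowup is a change of level for the group $G\times
S^1$, the same fact takes care of Kirwan's desingularization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a compact connected Lie group $G$ act on a compact connected
symplectic orbifold $M$ with moment map $\Phi$, and let $L$ be a
prequantum line bundle.  The quantization $\RR(M,L)$ is a virtual
representation of $G$.  Guillemin and Sternberg \cite{gs:ge}
conjectured, and Meinrenken \cite{me} proved, that its invariant part
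is the Riemann-Roch number of the symplectic quotient
$$M_0=\Phi\inv(0)/G$$
when $0$ is a regular value.  In general $M_0$ is singular.  It can be
replaced with an orbifold either by moving the level or by a sequence
of blowups due to Kirwan \cite{ki:pa}.  Meinrenken and Sjamaar
\cite{ms} proved that quantization commutes with reduction for both
replacements.

The aim of this paper is to prove their theorem by elementary means
and without weakening it.  Thus we allow orbifolds, arbitrary moment
bundles, a second group of symmetries, and singular levels other than
zero.

The chief difficulty is that Kirwan's blowups exist only near the
level set, so that the desingularization is not presented as a
quotient of a compact space.  We therefore work with an index $Q_\mu$
that depends only on a neighbourhood of the level set at $\mu$.  If
$\mu$ is small, $\tilde U$ is the blown-up neighbourhood and $\tilde
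M_\mu$ is its quotient, the proof reads
\begin{equation}\label{equation:chain}
\RR(M,L)^G=Q_0(M,L)=Q_\mu(M,L)=Q_\mu(\tilde U,\tilde L)
=\RR(\tilde M_\mu,\tilde L_\mu).
\end{equation}
The first two equalities come from a single estimate, due to Tian and
Zhang \cite{tz:an}, of which we give a brief proof.  Two observations
keep the rest short.

1. A space and its blowup are circle quotients of one and the same
space at two different levels.  Hence the third equality is a formal
consequence of the second and the fourth, applied to $G\times S^1$.  We
never need to know what the singularities of the quotient look like.

2. The local index can be defined for every invariant vector field
that is not orthogonal to the orbits outside a compact set.  This
leaves enough room to deform the two operators whose index we need
into operators whose variables separate.

From analysis we use the Lichnerowicz formula, Rellich's lemma and the
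spectrum of the harmonic oscillator, all of which apply to orbifolds
as they do to manifolds.  From geometry we use the slice,
cross-section and convexity theorems, and the vanishing of
$H^{0,q}$, $q>0$, for a flag manifold.  We use no index or fixed-point
formula, no $K$-theory, and no previously known case of the theorem.

Section \ref{section:results} states the theorem, compares its proofs
and reduces it to four properties of $Q_\mu$.  Section
\ref{section:level} collects what we need about moment maps and
Section \ref{section:index} constructs the local index.  Three of the
four properties are established in Section \ref{section:zero} and the
last in Section \ref{section:blowup}.

\section{Statement of results}\label{section:results}

Sections \ref{subsection:preliminaries} and \ref{subsection:singular}
fix the terminology.  The theorem is stated in Section
\ref{subsection:moment} and the four steps of its proof in Section
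\ref{subsection:local}.

\subsection{Preliminaries}\label{subsection:preliminaries}

Fix a maximal torus $T$ of $G$ and a closed Weyl chamber $\t_+$, and
identify $\g^*$ with $\g$ by an invariant inner product.  The letter
$U$ stands for a Hamiltonian $G$-orbifold with symplectic form
$\omega$ and equivariant moment map $\Phi$, where
$d\langle\Phi,\xi\rangle=\iota(\xi_U)\omega$.  We write $M$ instead of
$U$ when the orbifold is compact and connected.  Structure groups need
not act effectively.  ``Bundle'' means orbibundle, and fibres and
tangent spaces are taken in uniformizing charts.

A second compact Lie group $H$, possibly trivial, acts on all spaces
and bundles.  It commutes with $G$ and preserves $\omega$ and $\Phi$.
(On $M$ the last condition follows from the others, since
$\Phi\circ k-\Phi$ is constant and has mean zero for $k\in H$.)  All
auxiliary choices are made invariantly under $G\times H$.  An
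\emph{invariant section}, however, is only required to be
$G$-invariant, so that our indices lie in the character ring $\Rep H$.

Let $L$ be an equivariant line bundle.  The \emph{weight}
$\alpha_m\in\g_m$ of $L$ at a point $m$ is defined by the rule that
$\xi\in\g_m$ acts on $L_m$ by $2\pi i\langle\alpha_m,\xi\rangle$.  We
call $L$ \emph{almost trivial} at $m$ if $\alpha_m=0$.  (The term in
\cite{ms} is ``almost equivariantly locally trivial''.)  The
equivariant index of the Dolbeault-Dirac operator of $M$ with
coefficients in $L$, for a compatible almost complex structure, is
denoted by $\RR(M,L)$.

A value $\mu$ is \emph{quasi-regular} if all orbits in the \emph{level
set} $\Phi\inv(G\mu)$ have the same dimension.  In that case
$U_\mu=\Phi\inv(G\mu)/G$ is a symplectic orbifold.  If moreover $L$ is
almost trivial along the level set, it descends to a line bundle
$L_\mu$ on $U_\mu$, whose sections are the invariant sections of $L$
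over the level set.

\subsection{The singular case}\label{subsection:singular}

Let $S$ be a closed invariant symplectic suborbifold of $U$.  Give its
normal bundle a Hermitian structure, let $\pi$ be the bundle
projection, and put $h(v)=\frac12|v|^2$.  Suppose that the disc bundle
$W=\{h<\delta\}$ is equivariantly identified with a tubular
neighbourhood of $S$, in such a way that the scalar circle action has
moment function $-h$ and the sets $\{h\le a\}$, $a<\delta$, are closed
in $U$.  For $0<\eps<\delta$ the \emph{blowup} $\tilde U$ is the
symplectic cut \cite{le} obtained by deleting $\{h<\eps\}$ and
collapsing the circle orbits in $\{h=\eps\}$.  In other words, $W$ is
replaced with
\begin{equation}\label{equation:cut}
\bigl\{(v,z)\in W\times\C:h(v)-\tfrac12|z|^2=\eps\bigr\}\big/S^1,
\end{equation}
where the circle acts with weights $(-1,1)$.  Identify $L|_W$ with
$\pi^*(L|_S)$ and let the circle act trivially on $L|_S$.  Then $L$
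induces a line bundle $\tilde L$ on $\tilde U$.

\begin{definition}\label{definition:desingularization}
The blowup is \emph{permissible} at $\mu$ if $\mu$ is still a value of
the moment map of $\tilde U$, and $L$ is almost trivial along
$\pi\bigl(W\cap\Phi\inv(G\mu)\bigr)$.  Suppose that finitely many
permissible blowups, each performed on an invariant neighbourhood of
the level set, lead from $(M,L)$ to a pair $(\tilde U,\tilde L)$ for
which $\mu$ is quasi-regular.  Then $\tilde M_\mu=\tilde U_\mu$ is a
\emph{partial desingularization} of $M_\mu$.
\end{definition}

The number $\RR(M_\mu,L_\mu)$ is defined in \cite{ms} as $\RR(\tilde
M_\mu,\tilde L_\mu)$ for Kirwan's sequence of blowups, which is of
this kind.  Indeed, at level $0$ each of her centres meets the level
set in a deepest stratum, and the part of the level set inside $W$ is
a bundle of cones over that stratum.  So it projects into itself, and
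it survives the blowup unless the stratum is the whole level set, at
which point the process has stopped.  At other levels the same is done
in a symplectic cross-section, and the $G$-saturations of the tubes
are tubes in the above sense.  We shall use nothing else about this
construction.

\subsection{Moment bundles}\label{subsection:moment}

An equivariant line bundle $L$ on $M$ is a \emph{moment bundle} if
$\langle\alpha_m,\xi\rangle=\langle\Phi(m),\xi\rangle$ for all $m\in
M^T$ and $\xi\in\t$.  Prequantum bundles are examples.

\begin{theorem}[{Meinrenken and Sjamaar \cite[Theorem 2.9]{ms}}]
\label{theorem:main}
Let $L$ be a moment bundle on $M$.  If $0\notin\Phi(M)$, then
$\RR(M,L)^G=0$.  If $0\in\Phi(M)$, then for $\mu=0$ and for all
sufficiently small $\mu\in\Phi(M)$ the bundle $L$ is almost trivial
along $\Phi\inv(G\mu)$, and
$$
\RR(M,L)^G=\RR(\tilde M_\mu,\tilde L_\mu)\qquad\text{in }\Rep H
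$$
for every partial desingularization $\tilde M_\mu$ of $M_\mu$.
\end{theorem}

As the blowups are arbitrary, we obtain at the same time that the
right-hand side is independent of the choices in Kirwan's process.
This is a separate theorem in \cite{ms}.

The original proof rests on the fixed-point formula for orbifolds, the
nonabelian gluing formula of \cite{me}, a product formula for Todd
classes and an induction over cross-sections.  The later proofs known
to us concern manifolds and do not treat Kirwan's desingularization.
Tian and Zhang \cite{tz:an,tz:qu} reach regular shifts by a
deformation inspired by Witten \cite{wi}, combined with the analytic
localization method of Bismut and Lebeau.  Paradan \cite{pa} and
Paradan and Vergne \cite{pv} derive a nonabelian localization formula
from Atiyah's theory of transversally elliptic operators \cite{at};
the memoir \cite{pv} covers all quasi-regular shifts.  Loizides
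\cite{lo} treats weakly regular shifts, starting from a multiplicity
formula of Szenes and Vergne \cite{sv} and using two index formulas
and stationary phase.

\subsection{Local Riemann-Roch numbers}\label{subsection:local}

Call $\mu$ an \emph{admissible} value for $(U,L)$ if its level set is
nonempty, compact and connected and $L$ is almost trivial along it.
For such $\mu$ we shall define an element $Q_\mu(U,L)$ of $\Rep H$
that depends only on a neighbourhood of the level set (Definition
\ref{definition:local}).

\begin{theorem}\label{theorem:local}
\begin{enumerate}
\item\label{part:global}
Let $L$ be a moment bundle on $M$.  If $0\notin\Phi(M)$, then
$\RR(M,L)^G=0$.  Otherwise $0$ is admissible and
$\RR(M,L)^G=Q_0(M,L)$.
\item\label{part:shift}
Let $0$ be admissible for $(U,L)$ and let $\Phi$ be proper over a
neighbourhood of $0$.  Then all sufficiently small $\mu\in\Phi(U)$ are
admissible and satisfy $Q_\mu(U,L)=Q_0(U,L)$.
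\item\label{part:regular}
If $\mu$ is admissible and quasi-regular, then
$Q_\mu(U,L)=\RR(U_\mu,L_\mu)$.
\item\label{part:blowup}
If $\mu$ is admissible for $(U,L)$ and the blowup $\tilde U$ is
permissible at $\mu$, then $\mu$ is admissible for $(\tilde U,\tilde
L)$ and $Q_\mu(\tilde U,\tilde L)=Q_\mu(U,L)$.
\end{enumerate}
\end{theorem}

The four parts are proved in Sections \ref{subsection:localization},
\ref{subsection:shift}, \ref{subsection:regular} and
\ref{section:blowup}.  They give the four equalities in
\eqref{equation:chain}, and hence Theorem \ref{theorem:main}.

The plan of parts \ref{part:global}--\ref{part:regular} is that of
\cite{pv}, which together with \cite{tz:an,tz:qu} is the closest
earlier work.  The description of a blowup as a variation of circle
quotients is due to Guillemin and Sternberg \cite{gs:bi} and Lerman
\cite{le}.  What we add is the deduction of part \ref{part:blowup}
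from this description, and the elementary proofs of the other parts.

\section{Level sets of the moment map}\label{section:level}

This section contains standard facts, in the form in which we need
them.  From now on $Z=\Phi\inv(0)$ and $f=\frac12|\Phi|^2$.  The
Hamiltonian vector field of $f$ is
$$X_f(m)=\Phi(m)_U(m),$$
so $m$ is a critical point of $f$ if and only if $\Phi(m)\in\g_m$.
The open ball of radius $r$ about the origin of $\g$ is denoted by
$B_r$.  If $0$ is admissible, $U(r)$ denotes the component of
$\Phi\inv(B_r)$ that contains $Z$.

\subsection{Weights}

\begin{lemma}\label{lemma:weight}
\begin{enumerate}
\item\label{part:momentweight}
If $L$ is a moment bundle on $M$, then
$\langle\alpha_m,\xi\rangle=\langle\Phi(m),\xi\rangle$ for all $m\in
M$ and $\xi\in\g_m$.
\item\label{part:small}
If $0$ is admissible for $(U,L)$ and $r$ is small, then $\Phi\colon
U(r)\to B_r$ is proper, and $\Phi(m)\perp\g_m$ and $\alpha_m=0$ for
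all $m\in U(r)$.  In particular the critical set of $f$ in $U(r)$ is
$Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\langle\Phi(m),\xi\rangle$ and $\langle\alpha_m,\xi\rangle$ are
locally constant on the zero set of $\xi_U$, the latter because the
weights of a torus are discrete.

In \ref{part:momentweight} we may assume after conjugation that
$\xi\in\t$.  Each component of the zero set of $\xi_M$ is then a
compact Hamiltonian $T$-orbifold.  So it contains a $T$-fixed point,
and there the two functions agree.

In \ref{part:small} let $O$ be any relatively compact open
neighbourhood of $Z$.  If $|\Phi|>r$ on $\partial O$, then
$U(r)\subset O$ and $U(r)\to B_r$ is proper.  Every orbit in $Z$ has a
tubular neighbourhood that deforms equivariantly onto it.  So for
small $O$, any $m\in O$ with $\xi\in\g_m$ is joined to $Z$ by a path
of zeros of $\xi_U$, and both functions vanish at $m$.
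\end{proof}

\subsection{Connectedness}

We quote three results that underlie the convexity theorem.  They are
Theorems 3.3, 3.7 and 4.2 in the preprint version of \cite{lmtw}.
(They are insensitive to ineffective structure groups.)

\begin{theorem}[\cite{lmtw}]\label{theorem:convex}
\begin{enumerate}
\item\label{part:cross}
Let $\beta=\Phi(m)$.  Near $m$ the set $\Phi\inv(\g_\beta)$ is a
symplectic suborbifold whose $G$-saturation is a neighbourhood of $m$.
\item\label{part:principal}
If $U$ is connected, there is an open wall $\sigma$ of $\t_+$ such
that $Y=\Phi\inv(\sigma)$ is a connected Hamiltonian $T$-orbifold with
moment map $\Phi|_Y$, and $GY$ is dense in $U$.
\item\label{part:abelian}
If the moment map of a connected Hamiltonian $T$-orbifold is proper as
a map into an open convex subset of $\t$, then its image is convex and
its fibres are connected.
\end{enumerate}
\end{theorem}

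\begin{lemma}\label{lemma:connected}
Let $U$ be connected and let $\Phi$ be proper as a map into an
invariant open convex set $B\subset\g$.  Then $\Phi\inv(GC)$ is
connected for every compact convex $C\subset B\cap\t_+$, and the
quasi-regular values are dense in $\Phi(U)$.
\end{lemma}

\begin{proof}
Part \ref{part:abelian} of the theorem applies to $Y$, because
$\sigma\cap B$ is closed in the open convex set $(\sigma\cap
B)+\sigma^\perp\subset\t$.  Let $C'$ be a small convex open
neighbourhood of $C$ in $\t_+$.  Then $Y\cap\Phi\inv(C')$ maps
properly, with connected fibres, onto a convex set.  So it is
connected, and so is $\Phi\inv(GC')$, in which its saturation is
dense.  Thus $\Phi\inv(GC)$ is a decreasing intersection of compact
connected sets, namely the closures of the sets $\Phi\inv(GC')$.

Let $\t_0\subset\t$ be the subalgebra that acts trivially on $Y$.
Then $\Phi$ maps $Y$ into a translate of $\t_0^\perp\subset\t$ and is
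a submersion precisely on the dense open set where $\t_m=\t_0$.  By
Sard's theorem the regular values of this map are dense in $\Phi(Y)$.
They are quasi-regular for $U$.  Indeed, $[\g_\sigma,\g_\sigma]$ acts
trivially on $Y$, its moment map being zero, so
$\g_m=\t_m+[\g_\sigma,\g_\sigma]$ for $m\in Y$.
\end{proof}

The next lemma goes back to Kirwan \cite{ki:co}.

\begin{lemma}\label{lemma:negative}
Let $U$ be connected, let $\Phi\colon U\to B_r$ be proper and let
$Z\ne\emptyset$.  Then at every critical point outside $Z$ the Hessian
of $f$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
We first show that a critical point $m$ with nonnegative Hessian is a
local minimum.  Put $\beta=\Phi(m)$ and $Y=\Phi\inv(\g_\beta)$.  We
have
\begin{equation}\label{equation:square}
f=\langle\Phi,\beta\rangle+\tfrac12|\Phi-\beta|^2-\tfrac12|\beta|^2.
\end{equation}
Near $m$ the function $\langle\Phi,\beta\rangle$ is Morse-Bott on $Y$,
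being a component of a moment map, and the normal space to its
critical set is $\beta\cdot T_mY$.  This space is killed by $d\Phi$,
since $d\Phi(\beta\cdot v)=[\beta,d\Phi(v)]=0$.  So the Hessians of
$f$ and $\langle\Phi,\beta\rangle$ agree on it.  It follows that
$\langle\Phi,\beta\rangle\ge|\beta|^2$ near $m$ in $Y$, and hence that
$|\Phi|\ge|\beta|$ near $m$ in $U$.

Consequently, for $0<b<r$ the critical points with $|\Phi|=b$ and
nonnegative Hessian form an open and closed subset of $\{|\Phi|\le
b\}$.  The latter set is connected by Lemma \ref{lemma:connected} and
contains $Z$, so the subset is empty.
\end{proof}

\section{A local index}\label{section:index}

In this section $U$ is any almost Hermitian $G\times H$-orbifold and
$L$ is an equivariant Hermitian bundle of any rank.  We construct an
elementary substitute for the invariant part of the indices of Atiyah
\cite{at} and Braverman \cite{br}.  The letter $C$ denotes positive
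constants that do not depend on $t$ or $s$.

\subsection{Concentration}

We identify the $(0,*)$-forms with the complex exterior algebra
$\Lambda TU$.  Let $e(v)$ be exterior multiplication by $v$ and put
$c(v)=e(v)-e(v)^*$.  Then
\begin{equation}\label{equation:clifford}
c(v)^2=-|v|^2,\qquad ic(-Jv)=e(v)+e(v)^*.
\end{equation}
Choose an invariant Hermitian Clifford connection $\nabla$ on $\Lambda
TU\otimes L$ and put $\dirac=\sum_jc(v_j)\nabla_{v_j}$, where $(v_j)$
is a real orthonormal frame.  This operator has the same symbol as the
Dolbeault-Dirac operator.  The Lichnerowicz formula \cite{bgv} says
that $\dirac^2-\nabla^*\nabla$ is a bundle endomorphism, linear in the
curvature of $\nabla$.  For $\xi\in\g$ there is a bundle endomorphism
$\lambda(\xi)$, the difference between the covariant and the Lie
derivative, such that
\begin{equation}\label{equation:lambda}
\nabla_{\xi_U}s=\lambda(\xi)s\qquad\text{for all invariant sections }s.
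\end{equation}
At a zero of $\xi_U$ it is the action of $\xi$ on the fibre.

A \emph{Dirac family} on an invariant open set $\Omega$ is a family of
operators
$$D_t=D+itc(X),\qquad t\ge1.$$
Here $X$ is an invariant vector field, and $D$ is an invariant, odd,
symmetric, elliptic operator of order one such that $[D,u]$ is bounded
for some proper smooth function $u$ on $\Omega$.  Each $D_t$ is
essentially self-adjoint on the compactly supported smooth sections.
(If $s\in L^2$ and $D_ts=\pm is$, then $s$ is smooth, and for the
cutoffs $\chi_k=\chi(u/k)$ we get $2\langle\chi_ks,s\rangle=
|\langle[D,\chi_k]s,s\rangle|\to0$.)  \emph{We always regard $D_t$ as
a self-adjoint operator on the invariant $L^2$-sections.}  It suffices
to check estimates on those that are smooth and compactly supported.

\begin{definition}
A Dirac family \emph{concentrates} on an invariant compact set $K$ if
for every neighbourhood $O$ of $K$ and every $\gamma>0$ the inequality
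\begin{equation}\label{equation:concentrate}
\|s\|_{\Omega-O}\le\gamma\bigl(\|D_ts\|+\|s\|\bigr)
\end{equation}
holds for all $s$ in the domain of $D_t$ as soon as $t$ is large.
\end{definition}

In that case $\|s\|\le\|D_ts\|+2\|s\|_O$ for large $t$.  If $O$ is
relatively compact, restriction to $O$ is a compact operator on the
domain by Rellich's lemma.  So $D_t$ is Fredholm.  The even minus the
odd part of its kernel is denoted by $\ind D_t\in\Rep H$.  The
following is a form of the relative index theorem of \cite{gl}.

\begin{lemma}\label{lemma:compare}
Let $D_t$ and $D'_t$ be Dirac families, possibly on different
orbifolds, that concentrate on the same set $K$.  Suppose that near
$K$ the orbifolds, bundles, vector fields and principal symbols
coincide.  Then $\ind D_t=\ind D'_t$ for large $t$.
\end{lemma}

\begin{proof}
Let $\chi$ be an invariant cutoff function, equal to $1$ near $K$ and
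compactly supported where the data coincide.  Put
$$
\mathbf D=\begin{pmatrix}D_t&0\\0&-D'_t\end{pmatrix},\qquad
\mathbf B=\begin{pmatrix}0&\chi\\\chi&0\end{pmatrix}.
$$
Both operators are odd if we reverse the grading of the second
summand.  Since $\mathbf B$ is compact on the domain of $\mathbf D$,
the index of $\mathbf D+b\mathbf B$ is $\ind D_t-\ind D'_t$ for every
real $b$.  The entries of $\mathbf{DB}+\mathbf{BD}$ are $D\chi-\chi
D'$ and its adjoint.  They have order zero and do not depend on $t$.
So if $(\mathbf D+b\mathbf B)s=0$ and $\|s\|=1$, then
$$\|\mathbf Ds\|^2+b^2\|\chi s\|^2\le Cb.$$
For $b=4C$ this gives $\|\chi s\|\le\frac12$ and $\|\mathbf
Ds\|\le2C$.  By \eqref{equation:concentrate} the norm of $s$ outside
$\{\chi=1\}$ is then less than $\frac12$ for large $t$, which
contradicts $\|s\|=1$.
\end{proof}

\subsection{Taming vector fields}

For an invariant vector field $X$ let $K_X$ be the set of points at
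which $X$ is orthogonal to the $G$-orbit.  If $X$ is tangent to the
orbits, this is its zero set.  Call $X$ \emph{taming} if $K_X$ is
compact.  Choose then an invariant compactly supported smooth function
$\rho\ge0$ that equals $1$ near $K_X$.  On $\Omega=\{\rho>0\}$ we have
the \emph{standard family}
$$D_t=\rho^{1/2}\,\dirac\,\rho^{1/2}+itc(X).$$
It is a Dirac family, as one sees by taking $u=\log\rho$.

\begin{proposition}\label{proposition:index}
The standard family concentrates on $K_X$.  For large $t$ its index is
an element $Q(U,X)$ of $\Rep H$ that is independent of $t$, $\rho$ and
$\nabla$ and depends only on a neighbourhood of $K_X$.  It is
unchanged by smooth homotopies of $X$ and of the Hermitian structures
during which $K_X$ stays in a compact set.  If $U$ is compact, then
$Q(U,X)=\RR(U,L)^G$.
\end{proposition}

\begin{proof}
Let $\dirac^t$ be the Dirac operator of the connection
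$\nabla^t=\nabla+it\rho\inv\langle X,\cdot\rangle$ on $\Omega$.  Then
$D_ts=\dirac^t(\rho s)-\frac12c(\grad\rho)s$.  The curvature of
$\nabla^t$ is at most $Ct\rho^{-2}$, so the Lichnerowicz formula gives
\begin{equation}\label{equation:garding}
\|\nabla^t(\rho s)\|\le\|D_ts\|+C\sqrt t\,\|s\|.
\end{equation}
By \eqref{equation:lambda} we have $\nabla^t_{\xi_U}(\rho
s)=\rho\lambda(\xi)s+it\langle X,\xi_U\rangle s$, and therefore
$$
t\,\bigl\|\langle X,\xi_U\rangle s\bigr\|\le
C\bigl(\|D_ts\|+\sqrt t\,\|s\|\bigr).
$$
As $\xi$ runs through a basis of $\g$, the functions $\langle
X,\xi_U\rangle$ have no common zero in $\bar\Omega-K_X$.  This proves
\eqref{equation:concentrate}.

In a homotopy we can use a single $\rho$, and the estimates are
uniform.  Identify the $L^2$-spaces by a smooth family of equivariant
bundle isomorphisms.  By \eqref{equation:garding} all the operators
have the same domain, the completion for the norm $\|\rho
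s\|_{H^1}+\|s\|$.  On this domain they depend norm-continuously on $t$
and on the homotopy parameter, so for large $t$ their index is
constant.  Lemma \ref{lemma:compare} shows that it is local and
independent of $\rho$ and $\nabla$.  If $U$ is compact, take $\rho=1$;
then $D_t-\dirac$ has order zero.
\end{proof}

We return to Hamiltonian orbifolds and line bundles, with the metric
$\omega(\cdot,J\cdot)$ of a compatible $J$.  Any two such $J$ are
homotopic.

\begin{definition}\label{definition:local}
If $0$ is admissible, put $Q_0(U,L)=Q\bigl(U(r),X_f\bigr)$, where $r$
is as in Lemma \ref{lemma:weight}.  If $\mu$ is admissible, put
$Q_\mu(U,L)=Q_0(U\times\ca O,L)$, where $\ca O$ is the coadjoint orbit
through $-\mu$ and $L$ is pulled back from $U$.
\end{definition}

The moment map of $U\times\ca O$ is $\Psi(m,\nu)=\Phi(m)+\nu$.  Its
zero level set is a copy of $\Phi\inv(G\mu)$, with the same symplectic
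quotient.  Thus \ref{part:regular} and \ref{part:blowup} of Theorem
\ref{theorem:local} need only be proved for $\mu=0$.  (A blowup of $U$
with tube $W$ gives a blowup of $U\times\ca O$ with tube $W\times\ca
O$.)

\section{The index of a level set}\label{section:zero}

In Section \ref{subsection:localization} we show that the critical
points of $f$ outside $Z$ can be ignored.  We use this to move the
level in Section \ref{subsection:shift}.  In Section
\ref{subsection:regular} we compute the index of a quasi-regular
level.

\subsection{Localization}\label{subsection:localization}

The estimate behind the following proposition is that of Tian and
Zhang \cite[Section 2]{tz:an}.

\begin{proposition}\label{proposition:localize}
Suppose that the critical set of $f$ is compact.  Suppose that at each
critical point $m\notin Z$ we have
$\langle\alpha_m,\Phi(m)\rangle\ge0$, and that in case of equality the
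Hessian of $f$ has a negative eigenvalue.  Then $Q(U,X_f)=0$ if $Z$ is
empty, and $Q(U,X_f)=Q_0(U,L)$ if $0$ is admissible.
\end{proposition}

\begin{proof}
Write $X=X_f=-J\grad f$.  By Lemma \ref{lemma:weight} the set $\Sigma$
of critical points outside $Z$ is compact.  Let $s$ be an invariant
section supported near $\Sigma$, where $\rho=1$.  Squaring $D_t$ and
using \eqref{equation:lambda} we find
\begin{equation}\label{equation:bochner}
\|D_ts\|^2\ge\|\nabla s\|^2+t^2\bigl\||X|s\bigr\|^2+t\langle
Rs,s\rangle-C\|s\|^2,
\end{equation}
where $R$ is the bundle endomorphism
$$R=i\sum_jc(v_j)c(\nabla_{v_j}X)-2i\lambda(\Phi).$$

We evaluate $R$ at a point $m\in\Sigma$.  For a symmetric endomorphism
$A$ of $T_mU$ put $A^-=\frac12(|A|-A)$ and
$n(A)=\sum_je(Av_j)e(v_j)^*$.  The operator $n(A)$ is linear in $A$
and independent of the orthonormal basis.  Since each $e(v_j)e(v_j)^*$
is an orthogonal projection, the choice of an eigenbasis shows that
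$n(A)\ge-\tr A^-$.

Now let $\beta=\Phi(m)$ and let $A$ and $A_1$ be the Hessians of $f$
and $\langle\Phi,\beta\rangle$ at $m$.  Then $A-A_1\ge0$ by
\eqref{equation:square}.  The derivative of $X$ at $m$ is $-JA$.  So
by \eqref{equation:clifford}, again in an eigenbasis, the first term
of $R_m$ is $2n(A)-\tr A$.  Likewise $\beta$ acts on $T_mU$ by the
complex linear map $-JA_1$, so that $\lambda(\beta)=2\pi
i\langle\alpha_m,\beta\rangle-\frac i2n(A_1)$.  Hence
\begin{align*}
R_m+\tr|A|&=4\pi\langle\alpha_m,\beta\rangle+2\tr A^-+n(A)+n(A-A_1)\\
&\ge4\pi\langle\alpha_m,\beta\rangle+\tr A^->0.
\end{align*}

It follows that $R_m+\tr(\kappa A)>0$ for some endomorphism $\kappa$
of $T_mU$ of norm less than $1$, namely a multiple of the sign of $A$.
These conditions on $\kappa$ are open and convex.  A partition of
unity therefore yields a smooth field $\kappa$ of norm less than $1$
that satisfies the inequality at all points of $\Sigma$.  The vector
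field $Y=\kappa\grad f$ has $|Y|\le|X|$, and $\div Y=\tr(\kappa A)$ on
$\Sigma$.  So $R+\div Y>0$ near $\Sigma$.  Integration by parts gives
$$
0\le\bigl\|\nabla s+t\langle Y,\cdot\rangle s\bigr\|^2=
\|\nabla s\|^2+t^2\bigl\||Y|s\bigr\|^2-t\langle(\div Y)s,s\rangle.
$$
Together with \eqref{equation:bochner} this shows that $\sqrt
t\,\|s\|\le C\|D_ts\|$ for large $t$ and all invariant $s$ supported
in a fixed neighbourhood of $\Sigma$.

Let $\chi$ be an invariant cutoff function supported in that
neighbourhood and equal to $1$ near $\Sigma$.  Then $\sqrt t\,\|\chi
s\|\le C(\|D_ts\|+\|s\|)$ for all invariant $s$.  So the standard
family, which concentrates on $Z\cup\Sigma$, in fact concentrates on
$Z$.  If $Z$ is empty, its kernel vanishes for large $t$.  Otherwise
apply Lemma \ref{lemma:compare}.
\end{proof}

\begin{proof}[Proof of part \ref{part:global} of Theorem
\ref{theorem:local}]
If $Z$ is nonempty, then $0$ is admissible by Lemmas
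\ref{lemma:weight} and \ref{lemma:connected}.  At a critical point
$m\notin Z$ Lemma \ref{lemma:weight} gives
$\langle\alpha_m,\Phi(m)\rangle=|\Phi(m)|^2>0$.  Now apply
Propositions \ref{proposition:index} and \ref{proposition:localize}.
\end{proof}

\subsection{Shifting the level}\label{subsection:shift}

As in \cite{tz:qu,pa} we apply localization to the product with a
small coadjoint orbit.

\begin{proof}[Proof of part \ref{part:shift} of Theorem
\ref{theorem:local}]
Take $r$ as in Lemma \ref{lemma:weight}.  By properness the level sets
of all small values lie in $U(r)$, so we may assume $U=U(r)$.  Let
$\mu\in\Phi(U)$ and $|\mu|<r/3$.  Then $\mu$ is admissible by Lemma
\ref{lemma:connected}.  Put $P=U\times\ca O$, where $\ca O=G(-\mu)$.
For $0\le\tau\le1$ let $X_\tau$ be the vector field on $P$ whose value
at $(m,\nu)$ is generated by $\Phi(m)+\tau\nu\in\g$.  At a zero of
$X_\tau$ this element lies in $\g_m$ and is therefore orthogonal to
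$\Phi(m)$.  Hence all zeros lie in the compact connected set
$$K=\bigl\{|\Phi|\le|\mu|\bigr\}\times\ca O,$$
and $Q(P,X_1)=Q(P,X_0)$.  It remains to identify the two sides.

\emph{Step}~1.  The field $X_1$ is the Hamiltonian vector field of
$\frac12|\Psi|^2$.  Let $P'$ be the component of $\Psi\inv(B_{2r/3})$
that contains $K$.  The map $\Psi\colon P'\to B_{2r/3}$ is proper and
has a zero, and all weights of $L$ vanish.  So Lemma
\ref{lemma:negative} and Proposition \ref{proposition:localize} apply
to $P'$ and give $Q(P,X_1)=Q(P',X_1)=Q_\mu(U,L)$.

\emph{Step}~2.  Write $X_0=(X_f,X')$.  The inner product of $(X_f,\tau
X')$ with $X_0$ is at least $|X_f|^2$, and $X_0$ is tangent to the
orbits.  So we may replace $X_0$ with the field $(X_f,0)$, which is
orthogonal to the orbits precisely on $Z\times\ca O$.  Let $D_t$ be
the standard family of $(U,X_f)$ and let $D_{\ca O}$ be the
Dolbeault-Dirac operator of the K\"ahler manifold $\ca O$.  On the
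graded tensor product, $D'_t=D_t+D_{\ca O}$ is a Dirac family with
vector field $(X_f,0)$, and
$$\|D'_ts\|^2=\|D_ts\|^2+\|D_{\ca O}s\|^2.$$
This family concentrates on $Z\times\ca O$.  Indeed, the part of $s$
in the eigenspaces where $|D_{\ca O}|>b$ has norm at most
$\|D'_ts\|/b$.  The rest is an invariant section over $U$ with
coefficients in $L$ tensored by a finite-dimensional $G$-module, and
Proposition \ref{proposition:index} applies to it.  By the
Borel-Weil-Bott theorem the kernel of $D_{\ca O}$ consists of the
constants.  So $\ker D'_t=\ker D_t$, and Lemma \ref{lemma:compare}
gives $Q(P,X_0)=Q_0(U,L)$.
\end{proof}

\subsection{The quasi-regular case}\label{subsection:regular}

Here we replace $f$ with half the squared distance to $Z$.  As in the
$K$-theoretic computation of \cite{pv}, the point is that the normal
representation has no invariant polynomials other than the constants.

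We use the symplectic slice theorem \cite{lt}.  Let $z\in Z$ have
structure group $\Gamma$, and put $V=(\g z)^\omega/\g z$.  The theorem
says that near the orbit of $z$ the space $U$ is isomorphic to
$G\times^{G_z}(\g_z^\perp\times V/\Gamma)$, with moment map
$[g,\eta,v]\mapsto g\bigl(\eta+\Phi_V(v)\bigr)$.  Here
$\Phi_V(v)\in\g_z$ is given by
$\langle\Phi_V(v),\xi\rangle=\frac12\omega(\xi v,v)$.

\begin{proof}[Proof of part \ref{part:regular} of Theorem
\ref{theorem:local}]
Let $\mu=0$.  Split $V=E_z\oplus N_z$ into the $\g_z$-fixed subspace
and its orthogonal complement.  A nonzero $w\in N_z$ with
$\Phi_V(w)=0$ would produce orbits in $Z$ of dimension larger than
that of $Gz$.  So there is no such $w$, and $Z$ is a suborbifold with
tangent bundle $E\oplus F$, where $F_z=\g z$.  We have an orthogonal
splitting
$$TU|_Z=E\oplus F\oplus\ca V,\qquad\ca V=JF\oplus N,$$
in which $E$ and $N$ are complex, and $E$ descends to the tangent
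bundle of $U_0$.  Since $Z$ is compact,
\begin{equation}\label{equation:proper}
|w|^2\le C|\Phi_V(w)|\qquad\text{for }w\in N.
\end{equation}

\emph{Step}~1: \emph{the model}.  Write points of $\ca V_z$ as
$v=u+w$, and put $\eta=d\Phi_z(u)$.  The map $u\mapsto\eta$ is an
isomorphism $JF_z\to\g_z^\perp$.  Identify a neighbourhood of $Z$ in
$\ca V$ with one in $U$ by the exponential map.  By the inverse
function theorem we can modify the coordinate $u$, by terms of second
order, so that the $\g_z^\perp$-component of $\Phi(v)$ is exactly
$\eta$.  For $\xi\in\g_z$ the function $\langle\Phi,\xi\rangle$ is
critical at $z$.  Its Hessian is $\omega(\xi v,v)=\omega(\xi w,w)$,
because $JF_z$ is isotropic and $\omega$-orthogonal to $N_z$.  Thus
\begin{equation}\label{equation:taylor}
\Phi(v)=\eta+\Phi_V(w)+O(|v|^3),\qquad\text{with error term in }\g_z.
\end{equation}

Choose invariant metric connections on $F$, $E$, $N$ and $L|_Z$, the
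last three unitary.  After subtracting invariant one-forms we may
assume that
\begin{equation}\label{equation:basic}
\lambda(\xi)_z=0\qquad\text{for all }z\in Z\text{ and }\xi\in\g_z^\perp.
\end{equation}
Give $JF$ the connection of $F$.  The resulting horizontal
distribution identifies $T\ca V$ with the pullback of $TU|_Z$ and so
makes $\ca V$ an almost Hermitian orbifold.  The new structure agrees
with the old one along $Z$, hence is homotopic to it nearby.  Since
$X_f$ is tangent to the orbits, it stays taming during this homotopy.
From now on we use the new structure, and we identify $L$ with the
pullback of $L|_Z$.

\emph{Step}~2: \emph{the vector field}.  Put $X(v)=-Jv$.  Its
horizontal part is $-Ju\in F$ and its vertical part is $-Jw$.  On $\ca
V_z$ the field $\xi_{\ca V}$ is horizontal for $\xi\in\g_z^\perp$, by
\eqref{equation:basic}, and is the vertical field $\xi v$ for
$\xi\in\g_z$.  Hence $\langle X,\xi_{\ca
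V}\rangle=\langle\eta+2\Phi_V(w),\xi\rangle$ for all $\xi\in\g$.  By
\eqref{equation:taylor},
$$\langle X,X_f\rangle=|\eta|^2+2|\Phi_V(w)|^2+O(|w|^2|v|^3),$$
which is positive for small $v\ne0$ by \eqref{equation:proper}.  So
near $Z$ no convex combination of $X$ and $X_f$ is orthogonal to the
orbits outside $Z$.  We conclude that $Q_0(U,L)=Q(\ca V,X)$.

\emph{Step}~3: \emph{separation of variables}.  Give $\Lambda T\ca
V\otimes L$ the pullback connection.  Let $D^E$, $D^F$ and $D^{\ca V}$
be the symmetric parts of the operators $\sum_jc(v_j)\nabla_{v_j}$,
where $v_j$ runs through an orthonormal frame of $E$, $F$ and $\ca V$,
respectively.  Symmetrizing does not change the third operator, and
adds to the first Clifford multiplication by a section of $E$ pulled
back from $Z$.  Put $D^{\ca V}_t=D^{\ca V}+itc(X)$.  Then
$$D_t=D^E+D^F+D^{\ca V}_t$$
is a Dirac family on $\ca V$, as the proper function $\sqrt{1+|v|^2}$
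shows, and it has the symbol of $\dirac$.  By
\eqref{equation:basic} the sum over a frame of $F$ kills invariant
sections.  Being an invariant operator, so does its adjoint, and we
can drop $D^F$.  Parallel transport preserves $D^{\ca V}_t$, and
Clifford multiplication by $E$ anticommutes with it.  Therefore
\begin{equation}\label{equation:separate}
\|D_ts\|^2=\|D^Es\|^2+\|D^{\ca V}_ts\|^2.
\end{equation}

On a fibre $\ca V_z\cong\R^l\times\C^k$, by
\eqref{equation:clifford}, $D^{\ca V}_t$ is the sum of the operator
$$
\sum_{j=1}^le_j\Bigl(\frac\partial{\partial u_j}+tu_j\Bigr)+
\sum_{j=1}^ke_{l+j}\Bigl(2\frac\partial{\partial\bar w_j}+tw_j\Bigr)
$$
and its adjoint, where the $e_j$ are the exterior multiplications by a
unitary basis.  This is a harmonic oscillator.  Its $L^2$-kernel
consists of the square-integrable functions
$e^{-t|v|^2/2}\varphi(w)$, where $\varphi$ is holomorphic with values
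in $\Lambda E_z\otimes L_z$.  On the orthogonal complement its square
is at least $2t$.

The algebra $\g_z$ acts trivially on $\Lambda E_z\otimes L_z$, so only
$\g_z$-invariant functions $\varphi$ occur in invariant sections.
These are constant.  Otherwise there would be a nonconstant invariant
homogeneous polynomial $p$ on $N_z$.  At a maximum $w$ of $|p|$ on the
unit sphere the kernel of $dp_w$ is the Hermitian orthogonal
complement of $w$.  Since it contains $\g_zw$, we would have
$\Phi_V(w)=0$, contrary to \eqref{equation:proper}.

Hence the fibrewise projection of an invariant section $s$ to the
kernel has the form $e^{-t|v|^2/2}s_0$, where $s_0$ is an invariant
section of $\Lambda E\otimes L$ over $Z$.  By
\eqref{equation:separate} it differs from $s$ by at most
$\|D_ts\|/\sqrt{2t}$ in norm.  So $D_t$ concentrates on $Z$, and by
Lemma \ref{lemma:compare} its index is $Q(\ca V,X)$ for large $t$.
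Again by \eqref{equation:separate}, its kernel is the space of $s_0$
with $D^Es_0=0$.  But the $s_0$ are the sections of $\Lambda
TU_0\otimes L_0$, and on them $D^E$ is a symmetric operator with the
Dolbeault-Dirac symbol.  Its index is $\RR(U_0,L_0)$.
\end{proof}

\section{Partial desingularizations}\label{section:blowup}

To finish the proof we perform the blowups of all sizes at once and
regard the size as a further component of the moment map.

\begin{proof}[Proof of part \ref{part:blowup} of Theorem
\ref{theorem:local}]
Let $\mu=0$ and use the notation of Section
\ref{subsection:singular}.  Extend $h$ to a continuous function on $U$
by putting $h=\delta$ outside $W$.  Give $U\times
S^1\times(-\infty,\delta)$, with coordinates $(m,\theta,a)$, the
symplectic form $\omega+d\theta\wedge da$.  The group $G\times S^1$
acts with moment map $(\Phi,a)$.  Over $W$ the function $h-a$
generates a free circle action.  Let
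$$\ca U=\{a\le h\}/{\sim}$$
be the symplectic cut, in which the orbits of this action in $\{a=h\}$
are collapsed.  Explicitly, the map
$$
(v,\theta,a)\longmapsto
\Bigl(e^{-i\theta}v,\;e^{i\theta}\sqrt{2(h(v)-a)}\Bigr)
$$
identifies the part of $\ca U$ over $W$ symplectically with
$W\times\C$, and there $a=h(v)-\frac12|z|^2$.  The pullback of $L$
induces a line bundle $\ca L$ on $\ca U$, which on $W\times\C$ is the
pullback of $L|_S$.  The factor $S^1$ acts locally freely where
$a\ne0$.  Its symplectic quotient is $(U,L)$ at $a=-1$ and, by
\eqref{equation:cut}, is $(\tilde U,\tilde L)$ at $a=\eps$.

The scalar action on $W$ preserves $\Phi$, so it preserves $W\cap
U(r)$.  Replace $\ca U$ with its part over $U(r)$, where $r$ is as in
Lemma \ref{lemma:weight}.  Then the moment map of $\ca U$ is proper as
a map into $B_r\times(-\infty,\delta)$.  Moreover $\ca U$ is
connected, since by decreasing $a$ we can join any point to
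$U(r)\times S^1\times(-\infty,0)$.

For every $a\le\eps$ the value $(0,a)$ is admissible for $(\ca U,\ca
L)$.  Its level set is nonempty because the blowup is permissible, so
that $h\ge\eps$ somewhere on $Z$.  It is compact and connected by
Lemma \ref{lemma:connected}.  If $(\xi,b)\in\g\oplus\R$ fixes a point
$(v,z)\in W\times\C$ of the level set, then $\xi$ fixes $\pi(v)$, and
$(\xi,b)$ acts on the fibre of $\ca L$ as $\xi$ acts on $L_{\pi(v)}$,
that is trivially.  At the other points of the level set the
stabilizer and its action on the fibre are those of a point of $Z$.

The values $(0,a)$ are central, so part \ref{part:shift} of Theorem
\ref{theorem:local} applies at each of them after a translation of the
moment map.  It shows that $Q_{(0,a)}(\ca U,\ca L)$ is locally
constant for $a\le\eps$.  Hence
\begin{equation}\label{equation:ends}
Q_{(0,-1)}(\ca U,\ca L)=Q_{(0,\eps)}(\ca U,\ca L).
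\end{equation}

Finally let $a=-1$ or $a=\eps$, and let $(U',L')$ be the quotient of
$(\ca U,\ca L)$ by $S^1$ at level $a$.  Its moment map is proper over
$B_r$, and $0$ is admissible for it because $(0,a)$ is admissible for
$(\ca U,\ca L)$.  By Lemma \ref{lemma:connected} there are arbitrarily
small quasi-regular values $\nu$ in the moment image of $U'$.  For
such $\nu$ the value $(\nu,a)$ is quasi-regular for $\ca U$ and has
the same quotient and quotient bundle.  So parts \ref{part:shift} and
\ref{part:regular} give
$$
Q_0(U',L')=Q_\nu(U',L')=\RR(U'_\nu,L'_\nu)
=Q_{(\nu,a)}(\ca U,\ca L)=Q_{(0,a)}(\ca U,\ca L).
$$
Thus \eqref{equation:ends} says that $Q_0(U,L)=Q_0(\tilde U,\tilde
L)$.
\end{proof}

\end{document}
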